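\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}

\title[The sharp threshold for $k$-primitive sets]{The sharp threshold for the optimality of the primes among $k$-primitive sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of integers is $2$-\emph{primitive} if none of its members divides the product of two others. Chan, Lichtman and Pomerance proved that among such subsets of $[2,x]$ the primes maximize $\sum n^{-\lambda}$ whenever $\lambda\ge0.7983$. We show that the true threshold is
\[
\frac12-\frac{3\log\log x-C+o(1)}{2\log x},
\]
where $C\in(2.73,2.75)$ is given by a packing problem for triples. For $\lambda\ge1/2$ we also show that a set of composite numbers falls short of its primes by a factor $2^{-\lambda}$. Finally, we find how slowly a decreasing weight can decay if the primes are to remain optimal. All of this extends to $k$-primitive sets, even with least common multiples in place of products.
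\end{abstract}

\maketitle

\section{Introduction and Statement of results}

A set of integers exceeding $1$ is \emph{primitive} when none of its members is a multiple of another. In 1935 Erd\H os \cite{E35} bounded $\sum1/(n\log n)$ uniformly over primitive sets. His conjecture that the primes give the largest sum was proved by Lichtman \cite{L}; see also \cite{AB}. For the weight $n^{-\lambda}$, Banks and Martin \cite{BM} showed that the primes are optimal precisely when $\lambda\ge1.1403\ldots$.

Smaller exponents become possible under stronger hypotheses. Fix $k\ge2$. Following \cite{CLP2}, a set $A\subset\mathbb Z_{>1}$ is \emph{$k$-primitive} if no member divides a product of at most $k$ distinct other members. It is \emph{strongly $k$-primitive} if this remains so when the factors may repeat, and \emph{lcm $k$-primitive} if no member divides the least common multiple of at most $k$ others. The strong condition is the most restrictive of the three, and the lcm condition the least. Write $\PP(A)$ for the set of prime factors of the members of $A$. Our starting point is the following theorem of Chan, Lichtman and Pomerance.

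\begin{thm}[\cite{CLP}]\label{thm:CLP}
If $\lambda\ge0.7983$, then every finite $2$-primitive set $A$ satisfies
\begin{equation}\label{eq:basic}
\sum_{a\in A}\frac1{a^\lambda}\le\sum_{p\in\PP(A)}\frac1{p^\lambda}.
\end{equation}
\end{thm}

Let $\tau_k(x)$ be the least $\lambda\ge0$ for which \eqref{eq:basic} holds for every $k$-primitive $A\subset[2,x]$. By partial summation, it then holds for all larger $\lambda$. The \emph{critical exponent} is $\tau_k=\sup_x\tau_k(x)$, and $\tau_k^{\rm(s)}$, $\tau_k^{\rm(lcm)}$ are its strong and lcm analogues. In \cite{CLP2} it is shown that all three are at least $1/k$ and that, with $p_k$ the $k$th prime,
\[
\tau_k^{\rm(s)}\le\frac{3\log k}k,\qquad \tau_k\le\frac{1.5}{\log p_k},\qquad \tau_k^{\rm(lcm)}\le\frac{1.7}{\log p_k},\qquad \tau_2^{\rm(lcm)}\le1.
\]
The lower bound comes from the counting problem $\lambda=0$. This was studied by Erd\H os \cite{E38}, by Chan, Gy\H ori and S\'ark\"ozy \cite{CGS}, and recently by Chojecki \cite{Ch}, who found the second term for strongly $2$-primitive sets.

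We determine $\tau_k(x)$ itself to within $o(1/\log x)$. A family of sets is \emph{linear} if any two members have at most one element in common. Put
\[
M_k(n)=\max_{\HH}\sum_{B\in\HH}\prod_{i\in B}i^{-1/k},\qquad
\kappa_k=\lim_{n\to\infty}\frac1{M_k(n)}\sum_{i\le n}i^{-1/k},
\]
where $\HH$ runs over the linear families of $(k+1)$-subsets of $\{1,\dots,n\}$. We do not have a closed form for $\kappa_k$. In Lemma \ref{lem:kappa} we show that the limit exists and that
\begin{equation}\label{eq:kappa}
1.2\le\kappa_2\le\frac{1+\sqrt2}2=1.207\ldots,\qquad \frac{k^2-1}4\le\kappa_k<\frac{k(k+1)}e.
\end{equation}
In particular $\kappa_k>1$ for all $k\ge2$.

\begin{thm}\label{thm:x}
For each $k\ge2$, as $x\to\infty$,
\[
\tau_k(x)=\frac1k-\frac{k+1}k\cdot\frac{\log\log x+\log\big(\kappa_k/(k+1)\big)+o(1)}{\log x}.
\]
The same formula holds for strongly $k$-primitive sets and for lcm $k$-primitive sets.
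\end{thm}

Thus there is room to spare at the exponent $1/k$. This is so for every $x$, and for $\lambda\ge1/k$ the inequality \eqref{eq:basic} can be replaced by a stronger one.

\begin{thm}\label{thm:stab}
Let $k\ge2$, $\lambda\ge1/k$ and $x\ge2$. For any lcm $k$-primitive set $A$,
\[
\sum_{\substack{a\in A\\a\le x}}\frac1{a^\lambda}\le\sum_{\substack{p\in\PP(A)\cap A\\p\le x}}\frac1{p^\lambda}+\frac1{2^\lambda}\sum_{\substack{p\in\PP(A)\setminus A\\p\le x/2}}\frac1{p^\lambda}.
\]
\end{thm}

Equality holds for the lcm $k$-primitive set $\{2p:p\text{ prime}\}$, so the factor $2^{-\lambda}$ is best possible. One consequence of the theorem is that $\tau_k^{\rm(lcm)}$, and hence each of the three critical exponents, equals $1/k$.

It is then natural to look for a single weight, independent of $x$, which decays more slowly than $n^{-1/k}$. Say that \emph{the primes are optimal for $w$} in a class of sets if $\sum_{a\in A}w(a)\le\sum_{p\in\PP(A)}w(p)$ for every finite $A$ in the class. Let
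\[
W_\beta(t)=\frac{(\log t)^\beta}{t^{1/k}}\exp\Big(\frac{(\log\log t)^2}{2\log(k+1)}\Big),\qquad
\beta_k=\frac{\log\kappa_k}{\log(k+1)}-\frac12.
\]
By \eqref{eq:kappa} we have $-0.335<\beta_2<-0.328$.

\begin{thm}\label{thm:weight}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] If $\beta<\beta_k$, there is a nonincreasing $w:[2,\infty)\to(0,\infty)$, with $w(t)\sim W_\beta(t)$ as $t\to\infty$, for which the primes are optimal among lcm $k$-primitive sets.
\item[(ii)] If $\beta>\beta_k$ and $w$ is any nonincreasing function with $w(t)\ge W_\beta(t)$ for large $t$, then the primes are not optimal for $w$, even among strongly $k$-primitive sets.
\end{enumerate}
\end{thm}

Behind Theorems \ref{thm:x} and \ref{thm:weight} is a general criterion. For $0\le\delta\le1/k$, call a weight $w(t)=t^{-1/k}g(t)$ on $[1,\infty)$ \emph{$\delta$-regular} if $G(u)=\log g(e^u)$ is concave and nondecreasing, while $G(u)-\delta u$ is nonincreasing. Such a weight is nonincreasing. For $y\ge2$ define
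\[
\Delta_w(y)=\frac{\pi(y)\,w(y^{k+1})}{w(y)}=\frac{\pi(y)}y\cdot\frac{g(y^{k+1})}{g(y)}.
\]
Since $\pi(y)\le2y/3$, a $\delta$-regular weight satisfies
\begin{equation}\label{eq:triv}
\Delta_w(y)\le\tfrac23y^{k\delta}.
\end{equation}

\begin{thm}\label{thm:crit}
Let $k\ge2$, $\rho>2^{-1/k}$ and $0<\varepsilon<\rho$. There is some $\delta>0$ such that the following hold for every $\delta$-regular weight $w$.
\begin{enumerate}
\item[(i)] If $\Delta_w(y)\le(\rho-\varepsilon)\kappa_k$ for all $y\ge2$, then every finite lcm $k$-primitive set $A$ of composite numbers satisfies
\begin{equation}\label{eq:rho}
\sum_{a\in A}w(a)\le\rho\sum_{p\in\PP(A)}w(p).
\end{equation}
\item[(ii)] If $\Delta_w(y)\ge(\rho+\varepsilon)\kappa_k$ for some $y\ge2$, then \eqref{eq:rho} fails for some strongly $k$-primitive set $A\subset[2,y^{k+1}]$ of composite numbers.
\end{enumerate}
\end{thm}

A prime member of $A$ divides no other member. So when $\rho=1$, the conclusion of (i) says that the primes are optimal for $w$ among all lcm $k$-primitive sets.

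\begin{proof}[Proof of Theorem \ref{thm:x} given Theorem \ref{thm:crit}]
Fix $0<\eta<1/4$, and take $\rho=1$, $\varepsilon=\eta/2$. Let $x$ be large, let $z=x^{1/(k+1)}$, and define $\delta=\delta_\pm$ by
\[
z^{k\delta}=(1\pm\eta)\kappa_k\log z.
\]
Then $\delta\to0$ as $x\to\infty$. The weight $w(t)=t^{-1/k}\min(t,x)^\delta$ is $\delta$-regular, and
\[
\Delta_w(y)\le\frac{\pi(y)}y\min(y,z)^{k\delta},
\]
with equality at $y=z$. With the plus sign, the prime number theorem gives $\Delta_w(z)\ge(1+\varepsilon)\kappa_k$. So \eqref{eq:basic} fails at $\lambda=1/k-\delta_+$ for a strongly $k$-primitive subset of $[2,x]$.

Now take the minus sign. Fix $y_1\ge e^2$ with $\pi(y)\le(1+\varepsilon)y/\log y$ for $y\ge y_1$. For $y\le y_1$, \eqref{eq:triv} gives $\Delta_w(y)\le3/4$. The function $\min(y,z)^{k\delta}/\log y$ is convex in $\log y$ up to $z$ and decreasing afterwards, so on $[y_1,\infty)$ it is largest at $y_1$ or at $z$. Its values there are at most $1/2+o(1)$ and $(1-\eta)\kappa_k$. Hence $\Delta_w(y)\le(1-\varepsilon)\kappa_k$ for all $y\ge2$, and \eqref{eq:basic} holds at $\lambda=1/k-\delta_-$ for every lcm $k$-primitive subset of $[2,x]$. Since $\eta$ is arbitrary, the theorem follows.
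\end{proof}

We use several ideas from earlier work. Products of primes along a linear family go back to Erd\H os \cite{E38}; see also \cite{CGS,Ch}. The reduction in Lemma \ref{lem:reduce} is adapted from \cite{CLP}. Our private divisors are the analogue of the ``own subsets'' of Erd\H os, Frankl and F\"uredi \cite{EFF}, and related arguments appear in \cite{CLP,CLP2}. The main new step is to attach $k$ private divisors to each member, and to sum over these by a recursion which is accurate even for the smallest primes.

Throughout, $p_1<p_2<\cdots$ are the primes, and implied constants may depend on $k$.

\section{Combinatorial Lemmas}

We begin with linear families. The first lemma is the standard inflation by transversal designs.

\begin{lem}\label{lem:blow}
Let $\HH$ be a linear family of $(k+1)$-subsets of $\{1,\dots,N\}$, let $q>k$ be prime, and let $V_1,\dots,V_N$ be disjoint sets of size $q$. There is a linear family which consists, for each $B\in\HH$, of $q^2$ sets formed by taking one element from each $V_i$ with $i\in B$.
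\end{lem}

\begin{proof}
Identify each $V_i$ with $\mathbb F_q$. For $B=\{i_0,\dots,i_k\}$ and $u,v\in\mathbb F_q$, take the element $u+lv$ from $V_{i_l}$ for $0\le l\le k$. Any two elements of the resulting set determine $B$, and then $u$ and $v$.
\end{proof}

\begin{lem}\label{lem:kappa}
Let $\gamma(n)=M_k(n)/n^{1-1/k}$ and $\gamma=\sup_n\gamma(n)$. Then $0<\gamma<\infty$ and $\gamma(n)\to\gamma$. Hence $\kappa_k$ exists and $\kappa_k\gamma=k/(k-1)$. Further, \eqref{eq:kappa} holds.
\end{lem}

\begin{proof}
The product $\prod_{i\in B}i^{-1/k}$ is the geometric mean of $(ij)^{-(k+1)/(2k)}$ over the pairs in $B$. No pair lies in two members of $\HH$, so the AM--GM inequality gives
\[
M_k(n)\le\frac1{k(k+1)}\Big(\sum_{i\le n}i^{-(k+1)/(2k)}\Big)^2\le\frac{4k}{(k+1)(k-1)^2}\,n^{1-1/k}.
\]
Thus $\gamma$ is finite, and it is clearly positive. Lemma \ref{lem:blow} with $V_i=\mathbb Z\cap((i-1)q,iq]$ gives $\gamma(Nq)\ge\gamma(N)$ for primes $q>k$. As $M_k$ is nondecreasing and $p_{j+1}/p_j\to1$, we get $\liminf\gamma(n)\ge\gamma(N)$ for every $N$. So $\gamma(n)\to\gamma$, and the display yields $\kappa_k\ge(k^2-1)/4$.

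By Wilson's theorem \cite{W}, for infinitely many $n$ there is a linear family of $(k+1)$-subsets of $\{1,\dots,n\}$ covering all pairs. It has $n(n-1)/(k(k+1))$ members. After a random permutation of the points, the expected value of $\prod_{i\in B}i^{-1/k}$ for each member is asymptotic to $(\frac1n\sum_{i\le n}i^{-1/k})^{k+1}$. Hence $k(k+1)\gamma\ge(k/(k-1))^{k+1}$, and $\kappa_k\le k(k+1)(1-1/k)^k<k(k+1)/e$.

Now let $k=2$, and put $\phi(u,v)=uv^2/2-v^3/6$. For $u\ge v\ge z>0$ we have $\phi(u,v)>0$ and
\[
\phi(u,v)+\phi(u,z)+\phi(v,z)-uvz=\tfrac16(v-z)^2(3u-v-2z)\ge0.
\]
Therefore $M_2(n)\le\sum_{i<j\le n}\phi(i^{-1/2},j^{-1/2})\sim\frac53\sqrt n$, and $\kappa_2\ge6/5$.

For the other direction, let $n$ be even and split the pairs from $\{n+1,\dots,2n\}$ into $n-1$ perfect matchings. Label these with $1,\dots,n-1$ in random order, and extend each pair to a triple by adding its label. Together with an optimal family on $\{1,\dots,n\}$, these triples form a linear family. Taking expectations,
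\[
M_2(2n)-M_2(n)\ge\frac1{n-1}\sum_{i<n}i^{-1/2}\sum_{n<j<l\le2n}(jl)^{-1/2}\sim4(\sqrt2-1)^2\sqrt n.
\]
So $\gamma\ge4(\sqrt2-1)$, that is, $\kappa_2\le(1+\sqrt2)/2$.
\end{proof}

We turn to sets of integers. Given $A$, call a positive integer \emph{private} if it divides exactly one member of $A$, and \emph{shared} if it divides at least two. A finite nonempty lcm $k$-primitive set $A$ is \emph{reduced} if $\PP(A)=\{p_1,\dots,p_n\}$ for some $n$ and each of these primes is shared.

\begin{lem}\label{lem:reduce}
Let $w$ be $\delta$-regular and $\rho\ge2^{\delta-1/k}$. If \eqref{eq:rho} fails for some finite lcm $k$-primitive set of composite numbers, then it fails for a reduced one.
\end{lem}

\begin{proof}
Take a counterexample $A$ with $\sum_{a\in A}a$ least. For each $p\in\PP(A)$ we have
\[
D_p:=\sum_{a\in A,\ p\mid a}w(a)-\rho w(p)>0,
\]
since otherwise deleting the multiples of $p$ would leave a smaller counterexample. A composite multiple $a$ of $p$ has $w(a)\le w(2p)\le\rho w(p)$, so $p$ is shared.

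Suppose that $q<p$ is a prime outside $\PP(A)$, and replace $p$ by $q$ in every factorization. The new set is again an lcm $k$-primitive set of composites. If $p^i\parallel a$ with $i\ge1$, then the monotonicity of $w$ and the concavity of $G$ give
\[
w(aq^i/p^i)\ge w(aq/p)\ge w(a)w(q)/w(p).
\]
So $D_p$ is replaced by a quantity at least $D_pw(q)/w(p)\ge D_p$, and the other terms of \eqref{eq:rho} are unchanged. This is a smaller counterexample, a contradiction.
\end{proof}

For the rest of this section $A$ is reduced, $\PP(A)=\{p_1,\dots,p_n\}$, and $\lambda>0$. Note that $1$ is shared. Every shared divisor of a member divides some other member, so
\begin{equation}\label{eq:noshare}
\text{no member of $A$ is a product of $k$ pairwise coprime shared integers.}
\end{equation}
For $j\le n$, let $m_j\ge1$ be the largest exponent for which $p_j^{m_j}$ is shared. At most one member is divisible by $p_j^{m_j+1}$. Let $A_0$ consist of these members, for $1\le j\le n$, and let $A_1=A\setminus A_0$. Thus every prime power dividing a member of $A_1$ is shared.

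A \emph{leaf} is a private integer $d=p^ih$, where $i\ge1$, $h>1$, every prime factor of $h$ exceeds the prime $p$, and $d/p$ is shared. Its \emph{value} is
\[
v(d)=p^{-i\lambda}h^{-k\lambda}.
\]
The pair $(p,h)$ determines the leaf, since $i$ is the least exponent for which $p^ih$ is not shared.

\begin{lem}\label{lem:leaves}
Each $a\in A_1$ can be written as $a=sph_1\cdots h_k$ with $p$ prime, so that
\begin{enumerate}
\item[(i)] $h_1,\dots,h_k>1$ are shared and pairwise coprime, their prime factors exceed $p$, and the prime factors of $s$ do not;
\item[(ii)] for each $l\le k$, some leaf $d_l=p^{i_l}h_l$ divides $a$, and so $(p,h_l)$ determines $a$;
\item[(iii)] $ka^{-\lambda}\le v(d_1)+\dots+v(d_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
List the prime powers exactly dividing $a$, in decreasing order of their primes. Take the longest initial segment whose product can be written as $h_1\cdots h_k$ with the $h_l$ shared and pairwise coprime. The empty segment can be so written, and by \eqref{eq:noshare} the whole list cannot. Let $p^i$ be the next term. By maximality, each $p^ih_l$ is private. Since $p^i$ is shared, each $h_l$ exceeds $1$. This gives (i). For (ii), let $i_l\le i$ be least with $p^{i_l}h_l$ private. Finally, by the AM--GM inequality,
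\[
\sum_{l\le k}v(d_l)\ge p^{-i\lambda}\sum_{l\le k}h_l^{-k\lambda}\ge k(p^ih_1\cdots h_k)^{-\lambda}\ge ka^{-\lambda}.\qedhere
\]
\end{proof}

We fix such a factorization for each $a\in A_1$. Put $\alpha_j=p_j^{-\lambda}$ and $z_j=\alpha_j^k$, and define $c_0=0$ and
\begin{equation}\label{eq:c}
c_j=\sup_{m\ge0}\Big(c_{j-1}(1+z_j+\dots+z_j^m)+\alpha_j^{m+1}\Big).
\end{equation}
Separating $m=0$ from $m\ge1$, we have
\begin{equation}\label{eq:c2}
c_j\le\max\Big\{c_{j-1}+\alpha_j,\ \frac{c_{j-1}}{1-z_j}+\alpha_j^2\Big\}.
\end{equation}

\begin{lem}\label{lem:tree}
The leaves with largest prime factor $p_j$, occurring to the exact power $i$, have total value at most $c_{j-1}z_j^i$. Consequently
\begin{equation}\label{eq:tree}
k\sum_{a\in A_1}a^{-\lambda}\le\sum_{d\ \mathrm{leaf}}v(d)\le\sum_{j\le n}c_{j-1}(z_j+\dots+z_j^{m_j}).
\end{equation}
\end{lem}

\begin{proof}
We show by induction on $j$ that if $h>1$ is coprime to $p_1\cdots p_j$, then the leaves $hf$, with $f>1$ composed of primes from $\{p_1,\dots,p_j\}$, have total value at most $c_jh^{-k\lambda}$. There are no such leaves if $j=0$ or if $h$ is not shared. Otherwise let $m\ge0$ be largest with $hp_j^m$ shared, and write $f=p_j^if'$ with $p_j\nmid f'$. If $f'=1$, then $i=m+1$ and the value is $\alpha_j^{m+1}h^{-k\lambda}$. If $f'>1$, then $hp_j^i$ is shared, so $i\le m$. For each such $i$ the induction hypothesis bounds the total value by $c_{j-1}z_j^ih^{-k\lambda}$. Now \eqref{eq:c} completes the induction.

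The first assertion is the case $h=p_j^i$, with $j-1$ in place of $j$. Such leaves exist only for $i\le m_j$, which gives the second inequality in \eqref{eq:tree}. The first inequality follows from Lemma \ref{lem:leaves}(iii), since the leaves $d_1,\dots,d_k$ are distinct and divide no member but $a$.
\end{proof}

\section{Proof of Theorem \ref{thm:stab}}

Prime members of $A$ contribute equally to both sides, so we may assume that $A$ consists of composites. It suffices to prove
\begin{equation}\label{eq:goal}
\sum_{a\in A}a^{-1/k}\le\sum_{p\in\PP(A)}(2p)^{-1/k}
\end{equation}
for finite $A$. Indeed, when \eqref{eq:goal} is applied to $A\cap[2,x]$, only primes with $2p\le x$ occur. This gives the theorem for $\lambda=1/k$ and all $x$, and partial summation gives it for larger $\lambda$.

By Lemma \ref{lem:reduce} with $\delta=0$ and $\rho=2^{-1/k}$, we may assume that $A$ is reduced. Take $\lambda=1/k$, so that $z_j=1/p_j$. The contribution of $A_0$ is at most $\sum_{j\le n}\alpha_j^{m_j+1}$, and $\alpha_j^2\le\alpha_1\alpha_j$. So we may assume that $A_1\ne\emptyset$, and then $n\ge k+1$ by Lemma \ref{lem:leaves}.

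Let $R\ge0$ be the difference between the two ends of \eqref{eq:tree}. Then
\begin{equation}\label{eq:E}
k\sum_{a\in A}a^{-1/k}\le\sum_{j\le n}E_j(m_j)-R,\qquad E_j(m):=k\alpha_j^{m+1}+c_{j-1}(z_j+\dots+z_j^m).
\end{equation}
We have $E_j(1)=k\alpha_1\alpha_j-b_j$, where
\[
b_j=\frac{F(p_j)-c_{j-1}}{p_j},\qquad F(t)=kt^{1-1/k}\big(2^{-1/k}-t^{-1/k}\big)=t^{1-1/k}\int_2^tu^{-1-1/k}\,du.
\]
The first few values are bounded as follows.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$k$&$c_1\le$&$c_2\le$&$c_3\le$&$F(3)\ge$&$F(5)\ge$&$F(7)\ge$\\
\hline
2&0.70711&1.28446&1.74136&0.44948&1.16227&1.74165\\
3&0.80&1.68&2.44&0.62&1.83&2.97\\
4&0.85&1.84&2.75&0.73&2.30&3.89\\
$\ge5$&1&2.5&4.13&0.81&2.64&4.57\\
\hline
\end{tabular}
\end{center}
\medskip

For the first row, we evaluate the terms $m=0,1$ in \eqref{eq:c} and bound the others by $c_{j-1}/(1-z_j)+\alpha_j^3$. This gives $c_1=2^{-1/2}$, $c_2=2^{-1/2}+3^{-1/2}$ and $c_3=(6c_2+1)/5$, while $F(t)=\sqrt{2t}-2$. The other rows come from \eqref{eq:c2}. In the last we use $\alpha_j\le1$ and the fact that $F(t)$ increases with $k$.

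\subsection{Large primes, $p_j\ge7$}
We claim that $b_j\ge0$, that is, $c_{j-1}\le F(p_j)$, for all $j\ge4$. The table gives the case $j=4$. For $t\ge2$,
\[
F'(t)=t^{-1/k}\Big((k-1)\big(2^{-1/k}-t^{-1/k}\big)+t^{-1/k}\Big)\ge(2t)^{-1/k}.
\]
So $F$ is increasing, and by \eqref{eq:c2} the claim follows by induction once we show, for $p\ge7$, that
\begin{equation}\label{eq:step}
F(p+2)-F(p)\ge\max\Big\{p^{-1/k},\ \frac{F(p)}{p-1}+p^{-2/k}\Big\}.
\end{equation}
The left side is at least $2(2p+4)^{-1/k}\ge p^{-1/k}$. If $k\ge3$, the integral formula for $F$ gives
\[
F(p+2)\ge\Big(1+\frac2p\Big)^{2/3}F(p)+2(p+2)^{-2/k}\ge\frac p{p-1}F(p)+p^{-2/k},
\]
since $(p+2)^2(p-1)^3-p^5=p^4-5p^3-p^2+8p-4>0$. If $k=2$, then
\[
(p-1)\big(F(p+2)-F(p)\big)\ge(p-1)\sqrt{\frac2{p+1}}=\sqrt{2p+2}-\sqrt{\frac8{p+1}}\ge F(p)+1.
\]
In both cases \eqref{eq:step} follows.

\subsection{Small primes, $p_j\le5$}
For $m\ge1$, the inequality $z_j\le\alpha_j$ gives
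\[
E_j(m+1)-E_j(m)\le\alpha_j^m\big(c_{j-1}z_j-k\alpha_j(1-\alpha_j)\big)=-\alpha_j^m\big(b_j+k\alpha_j(1-\alpha_1)\big).
\]
This is negative for $j\ge4$. It is also negative for $j=2,3$, where $b_j>-0.09$ and $k\alpha_j(1-\alpha_1)\ge(2-\sqrt2)/\sqrt5$. Hence $E_j(m_j)\le E_j(1)$ for $j\ge2$. By \eqref{eq:E}, it remains to prove
\begin{equation}\label{eq:suff}
k\big(\alpha_1^2-\alpha_1^{m_1+1}\big)+R+\sum_{j=2}^nb_j\ge0.
\end{equation}
Only $b_2$ and $b_3$ can be negative here. If $k\ge3$, then $n\ge4$, and the table gives $b_2+b_3+b_4\ge-0.07+0.02+0.06>0$, as required.

Now let $k=2$, so that $b_2+b_3>-0.1104$. If $m_1\ge2$, the first term of \eqref{eq:suff} exceeds $0.29$. So assume $m_1=1$, in which case no member of $A_1$ is divisible by $4$.

Suppose first that no $a\in A_1$ has $3\in\{h_1,h_2\}$ in its factorization. Then no leaf $3\cdot2^i$ is used in the proof of \eqref{eq:tree}, and the term $c_1z_2$ may be dropped. Thus $R\ge c_1z_2>0.23$, which suffices.

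Otherwise some $a\in A_1$ has $h_1=3$, say. Then $p=2$, $s=1$ and $a=6h$, where $h=h_2>1$ is shared and coprime to $6$. Its two leaves are $6$ and $2h$. Since $2$ is shared, \eqref{eq:noshare} shows that $3h$ is private, and so $3h$ is a third leaf dividing $a$. Therefore
\[
R\ge v(6)+v(2h)+v(3h)-\frac2{\sqrt a}=\frac1{\sqrt2}\Big(\frac1{\sqrt3}-\frac1{\sqrt h}\Big)^2+\frac1{\sqrt3\,h}=:f(h).
\]
This is a convex quadratic in $h^{-1/2}$, with minimum $(\sqrt3-\sqrt2)/3>0.1$ at $h=9.89\ldots$. Also $f(7)>0.1105$ and $f(17)>0.113$. So \eqref{eq:suff} holds unless $h$ is $11$ or $13$. In these two cases $n\ge5$. By \eqref{eq:c2} we have $c_4<2.18$, while $F(11)>2.69$. Hence $R+b_5>0.1+0.04$, and again \eqref{eq:suff} holds. This proves Theorem \ref{thm:stab}.\qed

\section{Proof of Theorem \ref{thm:crit}}

By the prime number theorem and Lemma \ref{lem:kappa},
\begin{equation}\label{eq:pnt}
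\sum_{p\le y}p^{-1/k}\sim\kappa_k\gamma\,\pi(y)y^{-1/k}.
\end{equation}

We first prove (ii). Fix $N>k$ and a linear family $\HH$ attaining $M_k(N)$. Put $r_B=\prod_{i\in B}(i/N)$, so that
\begin{equation}\label{eq:rB}
N^{-k-1}\le r_B\le1,\qquad N^{-2}\sum_{B\in\HH}r_B^{-1/k}=\gamma(N).
\end{equation}
For large $y$ we may choose a prime $q\sim\pi(y)/N$ and, for each $i\le N$, a set $V_i$ of $q$ primes in $((i-1)y/N,iy/N]$. Apply Lemma \ref{lem:blow}, and let $A_y\subset[2,y^{k+1}]$ consist of the products of the resulting sets. Each member has $k+1$ distinct prime factors and has at most one in common with any other member, so $A_y$ is strongly $k$-primitive. For every positive nonincreasing $w$,
\begin{equation}\label{eq:constr}
\sum_{a\in A_y}w(a)\ge(1+o(1))\frac{\pi(y)^2}{N^2}\sum_{B\in\HH}w(r_By^{k+1}),
\end{equation}
where $o(1)\to0$ as $y\to\infty$, independently of $w$.

If $w$ is $\delta$-regular, then $w(r_By^{k+1})\ge r_B^{\delta-1/k}w(y^{k+1})$, and $g(p)\le g(y)$ for $p\le y$. So
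\begin{align*}
\sum_{a\in A_y}w(a)&\ge(1+o(1))N^{-(k+1)\delta}\gamma(N)\Delta_w(y)\,\pi(y)w(y),\\
\sum_{p\le y}w(p)&\le(1+o(1))\kappa_k\gamma\,\pi(y)w(y).
\end{align*}
Choose $N$ with $(\rho+\varepsilon)\gamma(N)>\rho\gamma$. The hypothesis of (ii) and \eqref{eq:triv} give $y^{k\delta}>3/(2\sqrt2)>1$, so $y\to\infty$ as $\delta\to0$. Thus \eqref{eq:rho} fails for $A_y$ once $\delta$ is small enough.

We now prove (i). Take $\delta<1/k$ so small that $\rho\ge2^{\delta-1/k}$. By Lemma \ref{lem:reduce} we may assume that $A$ is reduced, with largest prime $Y=p_n$. In \S\ref{sec:large} we prove \eqref{eq:rho} for $Y>Y_0$, where $Y_0$ depends only on $k,\rho,\varepsilon$. The final choice of $\delta$ is made in \S\ref{sec:small}.

\subsection{Small primes, $Y\le Y_0$}\label{sec:small}
Normalize so that $g(1)=1$, whence $1\le g(t)\le t^\delta$. The sum of $a^{\delta-1/k}-a^{-1/k}$ over all $a$ free of primes exceeding $Y_0$ is
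\[
\eta(\delta)=\prod_{p\le Y_0}\big(1-p^{\delta-1/k}\big)^{-1}-\prod_{p\le Y_0}\big(1-p^{-1/k}\big)^{-1},
\]
which tends to $0$ with $\delta$. By Theorem \ref{thm:stab},
\[
\sum_{a\in A}w(a)\le2^{-1/k}\sum_{p\le Y}w(p)+\eta(\delta).
\]
This gives \eqref{eq:rho} as soon as $\eta(\delta)\le(\rho-2^{-1/k})2^{-1/k}$.

\subsection{Large primes, $Y>Y_0$}\label{sec:large}
Here all estimates are for $Y\to\infty$, and they are uniform in $A$, $w$ and $\delta$. Put
\[
\ell=\log Y,\qquad Q=\ell^{5k},\qquad X=Y^{k+3/2},\qquad S=\pi(Y)w(Y)\sim g(Y)Y^{1-1/k}/\ell.
\]

We start with the growth of $g$. The hypothesis on $\Delta_w$ and Chebyshev's bound give $G((k+1)u)-G(u)\le\log u+O(1)$ for $u\ge\log2$. By concavity, the right derivative $G'(u)$ is at most the mean slope on $[u/(k+1),u]$. So for large $u$,
\begin{equation}\label{eq:slope}
G'(u)\le\frac{k+1}k\cdot\frac{\log u+O(1)}u.
\end{equation}
In particular $g(Y/Q)\sim g(Y)$, and \eqref{eq:pnt} gives
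\begin{equation}\label{eq:primesum}
\sum_{p\le Y}w(p)\sim\kappa_k\gamma S.
\end{equation}
For $u\ge k+1$, we use the hypothesis on $[\ell,(k+1)\ell]$ and integrate \eqref{eq:slope} over $[(k+1)\ell,u\ell]$. This yields
\[
G(u\ell)-G(\ell)\le\psi(u)\log\ell+O(u),\qquad\psi(u)=1+\frac{k+1}k\log\frac u{k+1}.
\]
We have $\psi(u)<(u-1)/k$ for $u>k+1$, and $\psi(u)/u\to0$ as $u\to\infty$. So there is a constant $\theta=\theta(k)\in(0,1)$ such that, for large $Y$, we have $G(u\ell)-G(\ell)\le\theta(u-1)(\log\ell)/k$ for all $u\ge k+3/2$. Defining $\sigma$ by $Y^{k\sigma}=\ell^\theta$, we obtain
\begin{equation}\label{eq:g}
g(a)\le g(Y)(a/Y)^\sigma\quad(a\ge X),\qquad g(a)\le g(X)\le g(Y)\ell^2\quad(a\le X).
\end{equation}

We now discard four parts of $A$, each of total weight $o(S)$.

\smallskip
\emph{Part 1: the members of $A_0$.} By \eqref{eq:g}, these contribute at most
\[
\sum_{p\le Y}w(p^2)\ll g(Y)\ell^3Y^{1-2/k}=o(S).
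\]

\emph{Part 2: the members of $A_1$ exceeding $X$.} We apply Lemma \ref{lem:tree} with $\lambda=1/k-\sigma$, so that $z_j=p_j^{k\sigma-1}\le2^{-1/2}$. Since $(\log u)/u$ decreases for $u\ge e$, we have $p^{k\sigma}\le(\log p)^\theta$ for $16\le p\le Y$. As $\theta<1$, it follows that $z_j\le1/(5j)$ for $j_0\le j\le n$, where $j_0$ depends only on $k$. Hence $\prod_{i<l\le j}(1-z_l)^{-1}\ll(j/i)^{1/4}$ for $1\le i\le j\le n$. Iterating $c_j\le c_{j-1}/(1-z_j)+\alpha_j$, we get
\[
c_{j-1}\le c_j\ll Y^\sigma\sum_{i\le j}p_i^{-1/k}(j/i)^{1/4}\ll Y^\sigma jp_j^{-1/k},
\]
because $1/k+1/4<1$. By \eqref{eq:tree},
\[
\sum_{a\in A_1}a^{\sigma-1/k}\ll Y^\sigma\ell^\theta\sum_{j\le n}jp_j^{-1-1/k}\ll Y^\sigma\ell^{\theta-2}Y^{1-1/k}.
\]
So by \eqref{eq:g} this part contributes $O(\ell^{\theta-1}S)=o(S)$.

\smallskip
\emph{Part 3: the members $a=sph_1\cdots h_k\le X$ of $A_1$ with $p\le Y/Q$ or $s>Q$.} Let $h$ be the least of the $h_l$. Then $a^{-1/k}\le(sp)^{-1/k}/h$, and $(p,h)$ determines $a$ by Lemma \ref{lem:leaves}(ii). By Mertens' theorem, the sum of $1/h$ over all $h$ free of primes exceeding $Y$ is $O(\ell)$. So this part contributes
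\[
\ll g(Y)\ell^3\Big((Y/Q)^{1-1/k}+Q^{-1/k}Y^{1-1/k}\Big)\ll S/\ell.
\]

For each remaining $a$, the number $a/s$ has at least $k+1$ distinct prime factors, and all its prime factors exceed $Y/Q$. Since $(Y/Q)^{k+2}>X$, we must have
\[
a=sq_0q_1\cdots q_k,\qquad s\le Q<Y/Q<q_0<\dots<q_k\le Y,
\]
with the $q_i$ prime.

\smallskip
\emph{Part 4: those remaining $a$ for which some $sq_l$ is private.} There are at most $QY$ of these. Each has weight at most $g(Y)\ell^2(Y/Q)^{-1-1/k}$, so they contribute $o(S)$.

\smallskip
Let $A^*$ be what is left, and let $a=sq_0\cdots q_k\in A^*$. Given $i\ne j$, choose $l\notin\{i,j\}$. Then $a$ is the product of $k$ pairwise coprime factors: $q_iq_j$, $sq_l$, and the other $k-2$ primes. All but the first are shared, so $q_iq_j$ is private by \eqref{eq:noshare}. Therefore the sets $\{q_0,\dots,q_k\}$ for $a\in A^*$ are distinct and form a linear family. Also
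\[
w(a)\le w(q_0\cdots q_k)\le g(Y^{k+1})(q_0\cdots q_k)^{-1/k},
\]
and $p_i\sim iY/n$ uniformly for $Y/Q<p_i\le Y$. Replacing each prime by its index and using Lemma \ref{lem:kappa}, we conclude that
\begin{align*}
\sum_{a\in A^*}w(a)&\le(1+o(1))\,g(Y^{k+1})(n/Y)^{1+1/k}M_k(n)\\
&\le(1+o(1))\,\gamma n^2w(Y^{k+1})=(1+o(1))\,\gamma\Delta_w(Y)S.
\end{align*}
Hence $\sum_{a\in A}w(a)\le(\rho-\varepsilon+o(1))\kappa_k\gamma S$. With \eqref{eq:primesum}, this gives \eqref{eq:rho} for $Y>Y_0$ and completes the proof.\qed

\section{Proof of Theorem \ref{thm:weight}}

Write $W(t)=W_\beta(t)=t^{-1/k}e^{H(\log t)}$, where
\[
H(u)=\frac{(\log u)^2}{2\log(k+1)}+\beta\log u.
\]
Then $H((k+1)u)-H(u)=\log(Du)$ with $D=(k+1)^{\beta+1/2}$, and so $\Delta_W(y)\to D$ as $y\to\infty$. Note that $D$ increases with $\beta$ and equals $\kappa_k$ at $\beta=\beta_k$.

(i) Choose $\varepsilon>0$ with $\max\{D,3/4\}<(1-\varepsilon)\kappa_k$. For large $u$ the function $H$ is increasing and concave, and $H'(u)\to0$. So for large $T$ the weight
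\[
w(t)=t^{-1/k}e^{H(T+\log t)}
\]
is $H'(T)$-regular, and $w(t)\sim W(t)$. By concavity, there is some $y_1$, independent of $T$, such that $\Delta_w(y)\le\Delta_W(y)\le(1-\varepsilon)\kappa_k$ for $y\ge y_1$. For $y<y_1$ and large $T$, \eqref{eq:triv} gives $\Delta_w(y)\le3/4$. Thus Theorem \ref{thm:crit}(i) applies with $\rho=1$ once $T$ is large enough.

(ii) Suppose that the primes are optimal for $w$. Since $D>\kappa_k$, we may fix $N$, and then $K\in(1,k+1)$, so that
\[
\mu:=\frac{(k+1)\kappa_k\gamma}{KD\gamma(N)}<1.
\]
As $w$ is nonincreasing and $\sum_pw(p)$ diverges, the prime number theorem and partial summation give $\sum_{p\le y}w(p)\sim\int_3^yw(t)\,dt/\log t$. So by \eqref{eq:constr},
\begin{equation}\label{eq:last}
(1+o(1))\frac{\pi(y)^2}{N^2}\sum_{B\in\HH}w(r_By^{k+1})\le\int_3^y\frac{w(t)}{\log t}\,dt.
\end{equation}
Let
\[
I(Y)=\int_3^Y\frac{w(t)}{W(t)}\frac{dt}t,
\]
so that $I(Y)\ge\log Y-O(1)$ by hypothesis. Divide \eqref{eq:last} by $y\pi(y)W(y)$, and integrate over $y$ from a large constant to $Y$. We have $\pi(y)W(r_By^{k+1})/W(y)\to Dr_B^{-1/k}$, and $r_BY^{k+1}\ge Y^K$ for large $Y$. So by \eqref{eq:rB} the left side becomes at least
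\[
(1+o(1))\frac{D\gamma(N)}{k+1}I(Y^K).
\]
On the right side we change the order of integration. Since $t^{1/k}W(t)$ is slowly varying,
\[
\int_t^\infty\frac{dy}{y\pi(y)W(y)}\sim\frac k{k-1}\cdot\frac{\log t}{tW(t)},
\]
so the right side becomes at most $(1+o(1))\kappa_k\gamma I(Y)$. Together these give
\[
\frac{I(Y^K)}{\log Y^K}\le(\mu+o(1))\frac{I(Y)}{\log Y}.
\]
Iterating, we find $\liminf I(Y)/\log Y=0$, which contradicts $I(Y)\ge\log Y-O(1)$.\qed

\end{document}
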